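\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\n}{\nabla}
\newcommand{\la}{\lambda}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title[Gauss map rigidity of self-shrinkers]{A short proof of the Gauss map\\ rigidity theorems for self-shrinkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Ding, Xin and Yang that an entire self-shrinking graph of arbitrary codimension with slope less than $3$ is a linear subspace. The constrained extremal problems of the earlier proofs are replaced by a choice of sign and a sum of squares, and the slope is allowed to equal $3$. Their two theorems on the Gauss image of a self-shrinking hypersurface follow in a few lines from the same preliminaries.
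\end{abstract}

\maketitle

\section{Introduction}

Self-shrinkers, like minimal submanifolds, are rigid when their tangent planes do not turn too much. Ecker--Huisken \cite{EH} proved that an entire self-shrinking graph of codimension one with polynomial volume growth is a hyperplane, and L.~Wang \cite{W} showed that no growth condition is needed. Ding--Xin--Yang \cite{DXY} proved three theorems in this direction. Two concern properly immersed hypersurfaces whose Gauss image lies in a hemisphere or omits a closed half-equator. The third, which has by far the longest proof, says that an entire self-shrinking graph of any codimension with slope $v<3$ is a linear subspace. Our main purpose is to simplify the proof of this last theorem. We prove all three, using only the basic equations of submanifold theory and integration by parts.

In \S 2 we derive the identities for the drift Laplacian $\cL$ that we need, and a Liouville lemma. The lemma expresses the known weighted parabolicity of proper self-shrinkers (see \cite{PR}), which is usually deduced from the volume estimates of Ding--Xin \cite{DX} and Cheng--Zhou \cite{CZ}. An explicit cut-off function makes those estimates unnecessary here.

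In \S 3 we treat hypersurfaces. The hemisphere theorem (Theorem \ref{hemi}) already has a short proof by Li--Xu--Yuan \cite{LXY}. Ours differs from it only in the Liouville step, and we claim no real gain there. For the half-equator theorem (Theorem \ref{slit}) we use the divergence identity of \cite{DXY}, but obtain it in one line, without computing Hessians on the sphere.

In \S 4 we prove the theorem in higher codimension (Theorem \ref{main}), assuming only $v\le 3$. The difficulty is an algebraic inequality for the second fundamental form. Its original version is due to Jost--Xin--Yang \cite[Lemmas 3.1 and 3.2]{JXY1}, who returned to it in \cite{JXY2} to treat minimal graphs with $v\le3$. Ding--Wang \cite{DW} applied it to self-shrinkers with $\sup v<3$. The variant in \cite[Proposition 4.1]{DXY} quotes several estimates from \cite{JXY1}, isolates an exceptional index, and then solves a further extremal problem in two variables.

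We keep two ideas from this work: grouping terms by their indices \cite{JXY1}, and passing to a power of $v$ \cite{DXY}. What is new is the estimate of the groups in Proposition \ref{key}. There are only two kinds. The first is nonnegative by the Cauchy--Schwarz inequality, once one notices that two of any three real numbers have a nonnegative product. The second, with a gradient term added, is bounded below by an explicit sum of squares. No exceptional index or extremal problem occurs. These squares control only the mean curvature, but that is enough, since a minimal self-shrinking graph is a smooth cone.

\section{The drift Laplacian on self-shrinkers}

Let $X:M^n\to\R^{n+m}$ be a smooth immersion of a connected manifold without boundary, with second fundamental form $B$ and mean curvature vector $H=\tr B$. Superscripts $T$ and $N$ denote tangential and normal parts, and $\{e_i\}$ is a local orthonormal tangent frame. Throughout, $M$ is a self-shrinker:
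$$H=-\tfrac12X^N.$$
With $\rho=e^{-|X|^2/4}$, the drift Laplacian of Colding--Minicozzi \cite{CM} is
$$\cL f=\Delta f-\tfrac12\lan X,\n f\ran=\rho^{-1}\dv(\rho\n f).$$
On tensors we put $\cL=\sum_i\n^2_{e_i,e_i}-\frac12\n_{X^T}$. The identities below are standard.

From $\Delta|X|^2=2n+2\lan X,H\ran$ and $\n|X|^2=2X^T$ we get
\begin{equation}\label{LX}
\cL|X|^2=2n-|X|^2.
\end{equation}
In the normal bundle $\n_VX^N=-B(X^T,V)$, so the Codazzi equations give
\begin{equation}\label{cod}
\sum_i(\n_{e_i}B)(e_i,V)=\n_VH=\tfrac12B(X^T,V).
\end{equation}
Regard $dX$ as an $\R^{n+m}$-valued $1$-form. Then $\n dX=B$, and differentiating again,
$$(\n^2_{e_i,e_i}dX)(V)=(\n_{e_i}B)(e_i,V)-\sum_k\lan B(e_i,V),B(e_i,e_k)\ran e_k.$$
After summing over $i$, the normal part cancels the drift term by \eqref{cod}. Hence
\begin{equation}\label{LdX}
\cL(dX)=-dX\circ S,\qquad \tr S=|B|^2,
\end{equation}
where $S:TM\to TM$ is defined by $\lan SV,W\ran=\sum_i\lan B(e_i,V),B(e_i,W)\ran$.

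If $m=1$ and $\nu$ is a unit normal, then $d\nu(e_i)=-\sum_j\lan B(e_i,e_j),\nu\ran e_j$. Differentiating and using \eqref{cod} gives $\Delta\nu=\frac12d\nu(X^T)-|B|^2\nu$, that is,
\begin{equation}\label{Lnu}
\cL\nu=-|B|^2\nu.
\end{equation}

\begin{lem}\label{liou}
Let $M$ be a properly immersed self-shrinker, and let $f$ and $q>0$ be bounded smooth functions on $M$ with $\dv(q\rho\n f)\ge0$. Then $f$ is constant. In particular, a bounded smooth function with $\cL f\ge 0$ is constant.
\end{lem}

\begin{proof}
By properness, $\phi=\max\{1-|X|^2/R^2,0\}$ is a Lipschitz function with compact support. By \eqref{LX},
\begin{align*}
\int_M|\n\phi|^2\rho&=-\frac1{R^2}\int_M\lan\n\phi,\n|X|^2\ran\rho\\
&=\frac1{R^2}\int_M\phi\,(2n-|X|^2)\rho\le\frac{2n}{R^2}\Vol\{|X|^2\le2n\},
\end{align*}
which tends to $0$ as $R\to\infty$. Adding a constant, assume $f\ge0$. Then
$$0\ge\int_M\lan\n(\phi^2f),\n f\ran q\rho=\int_M|\n(\phi f)|^2q\rho-\int_Mf^2|\n\phi|^2q\rho.$$
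As $R\to\infty$, the last integral tends to $0$ and $\n(\phi f)\to\n f$ pointwise. Fatou's lemma gives $\n f=0$.
\end{proof}

\section{Rigidity of hypersurfaces}

In this section $m=1$ and $M$ is oriented, with Gauss map $\nu:M\to S^n$. The two statements are Theorems 3.1 and 3.2 of \cite{DXY}.

\begin{thm}\label{hemi}
Let $M$ be a complete, properly immersed self-shrinker in $\R^{n+1}$. If $\nu(M)$ lies in an open hemisphere, then $M$ is a hyperplane. If $\nu(M)$ lies in a closed hemisphere, then $M$ is a hyperplane or a cylinder over an $(n-1)$-dimensional self-shrinker in $\R^n$.
\end{thm}

\begin{proof}
Let $a$ be the center of the hemisphere and $w=\lan\nu,a\ran\ge0$. By \eqref{Lnu}, $\cL(-w)=|B|^2w\ge0$. By Lemma \ref{liou}, $w$ is constant, and so $|B|^2w=0$. If $w>0$, then $B=0$ and $M$ is a hyperplane.

If $w=0$, then $a$ is a unit tangent field on the complete manifold $M$, and its flow satisfies $X(\Phi_t(p))=X(p)+ta$. Thus $(p,t)\mapsto\Phi_t(p)$ identifies $M_0\times\R$ with $M$, where $M_0=\{\lan X,a\ran=0\}$. The hypersurface $M_0$ of $a^\perp$ has the same $H$ and $X^N$ as $M$, so it is a self-shrinker.
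\end{proof}

After a rotation, any closed half-equator of $S^n$ has the form
$$\overline S^{\,n-1}_+=\{y\in S^n:\ y_1\le0,\ y_2=0\}.$$

\begin{thm}\label{slit}
Let $M$ be a complete, properly immersed self-shrinker in $\R^{n+1}$. If $\nu(M)\subset S^n\setminus\overline S^{\,n-1}_+$, then $M$ is a hyperplane.
\end{thm}

\begin{proof}
Write the first two components of $\nu$ as $w_1=r\cos\theta$ and $w_2=r\sin\theta$, with smooth functions $r\in(0,1]$ and $\theta\in(-\pi,\pi)$. Since $r^2\n\theta=w_1\n w_2-w_2\n w_1$, equation \eqref{Lnu} gives
\begin{equation}\label{wr}
\dv(r^2\rho\n\theta)=\rho\,(w_1\cL w_2-w_2\cL w_1)=0.
\end{equation}
By Lemma \ref{liou}, $\theta$ is constant. So $\nu(M)$ lies in the open hemisphere centered at $(\cos\theta,\sin\theta,0,\dots,0)$, and Theorem \ref{hemi} applies.
\end{proof}

\begin{rem}
Identity \eqref{wr} is the weighted form of the familiar conservation law for harmonic maps into spheres.
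\end{rem}

\section{Rigidity in higher codimension}

Let the self-shrinker $M$ be the graph of a smooth map $u:\R^n\to\R^m$. Its slope is
$$v=\det\Big(\delta_{ij}+\sum_\alpha u^\alpha_iu^\alpha_j\Big)^{1/2}.$$
Appending zero components to $u$, or variables on which $u$ does not depend, preserves the self-shrinker equation and the slope. We may therefore assume $m=n$, and all indices run from $1$ to $n$.

We first compute $\cL\log v$. The formula is that of \cite{DW,DXY}, and goes back to Fischer-Colbrie \cite{FC} and M.-T.~Wang \cite{MW} in the minimal case. Let $P(x,y)=x$ and $E=P\circ dX:TM\to\R^n$. Then $|\det E|=1/v$, and $\cL E=-E\circ S$ by \eqref{LdX}. Put $A_i=E^{-1}\n_{e_i}E$. Differentiating $\log v=-\log|\det E|$ twice gives
\begin{equation}\label{det}
\begin{aligned}
e_i(\log v)&=-\tr A_i,\\
\cL\log v&=-\tr(E^{-1}\cL E)+\sum_i\tr (A_i^2)=|B|^2+\sum_i\tr (A_i^2).
\end{aligned}
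\end{equation}
At a given point, choose orthonormal bases $\{\epsilon_i\}$ and $\{\epsilon_i'\}$ of $\R^n$ with $du(\epsilon_i)=\la_i\epsilon'_i$ and $\la_i\ge0$, so that $v^2=\prod_i(1+\la_i^2)$. Take the orthonormal tangent and normal bases
$$e_i=\frac{(\epsilon_i,\la_i\epsilon_i')}{\sqrt{1+\la_i^2}},\qquad
\nu_i=\frac{(-\la_i\epsilon_i,\epsilon_i')}{\sqrt{1+\la_i^2}},$$
and let $h_{k,ij}=h_{k,ji}=\lan B(e_i,e_j),\nu_k\ran$. Since $P\nu_k=-\la_kEe_k$, we have
$$A_ie_j=E^{-1}PB(e_i,e_j)=-\sum_k\la_kh_{k,ij}e_k,$$
and \eqref{det} becomes
\begin{align}
t_i:=e_i(\log v)&=\sum_j\la_jh_{j,ij},\label{grad}\\
\cL\log v&=\sum_{i,j,k}\big(h_{k,ij}^2+\la_j\la_kh_{k,ij}h_{j,ik}\big).\label{Lv}
\end{align}

\begin{pro}\label{key}
At every point where $v\le3$,
\begin{equation}\label{sos}
\cL\log v+9|\n\log v|^2\ge\sum_i\Big[(h_{i,ii}+\la_it_i)^2+\sum_{j\ne i}(h_{i,jj}+\la_i\la_jh_{j,ij})^2\Big].
\end{equation}
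\end{pro}

\begin{proof}
Put $s_i=\sum_{j\ne i}\la_j^2$. The hypothesis enters only through
\begin{equation}\label{nine}
(1+\la_i\sqrt{s_i})^2\le(1+\la_i^2)(1+s_i)\le v^2\le9.
\end{equation}
Separating the terms of \eqref{Lv} with three distinct indices from the others, we write
$$\cL\log v=2\sum_{i<j<k}T_{ijk}+\sum_iD_i,$$
where, with $a=h_{i,jk}$, $b=h_{j,ki}$ and $c=h_{k,ij}$,
\begin{align*}
T_{ijk}&=a^2+b^2+c^2+\la_i\la_jab+\la_j\la_kbc+\la_k\la_ica,\\
D_i&=(1+\la_i^2)h_{i,ii}^2+\sum_{j\ne i}\big[h_{i,jj}^2+2\la_i\la_jh_{i,jj}h_{j,ij}+(2+\la_j^2)h_{j,ij}^2\big].
\end{align*}

\emph{The terms $T_{ijk}$.} One of $ab$, $bc$, $ca$ is nonnegative, and by symmetry we may assume $bc\ge0$. Discard that term. Since $\la_i(\la_j^2+\la_k^2)^{1/2}\le2$ by \eqref{nine}, the Cauchy--Schwarz inequality gives
$$T_{ijk}\ge a^2+b^2+c^2-2|a|\sqrt{b^2+c^2}\ge0.$$

\emph{The terms $D_i$.} Fix $i$, and write $s=s_i$ and $z_j=h_{j,ij}$. In the rest of the proof $j$ and $k$ range over the indices different from $i$. Completing the square,
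\begin{equation}\label{D}
D_i=\sum_j(h_{i,jj}+\la_i\la_jz_j)^2+(1+\la_i^2)h_{i,ii}^2+\sum_j\kappa_jz_j^2,
\end{equation}
where $\kappa_j=2(1+\la_j^2)-(1+\la_i^2)\la_j^2$. By \eqref{nine} and $s\ge\la_j^2$,
\begin{align*}
(1+s)\kappa_j&\ge2(1+s)(1+\la_j^2)-9\la_j^2\\
&=s-2\la_j^2+2(1-\la_j^2)^2+(s-\la_j^2)(1+2\la_j^2)\ \ge\ s-2\la_j^2.
\end{align*}
With $\sigma=\sum_j\la_jz_j=t_i-\la_ih_{i,ii}$, it follows that
$$(1+s)\sum_j\kappa_jz_j^2+\sigma^2\ge\sum_j(s-2\la_j^2)z_j^2+\sigma^2=\sum_{j<k}(\la_jz_k+\la_kz_j)^2\ge0.$$
In particular $\sum_j\kappa_jz_j^2\ge-\sigma^2$. As $1+\la_i^2\le9$, equation \eqref{D} now gives
\begin{align*}
D_i+9t_i^2-\sum_j(h_{i,jj}+\la_i\la_jz_j)^2
&\ge(1+\la_i^2)(h_{i,ii}^2+t_i^2)-(t_i-\la_ih_{i,ii})^2\\
&=(h_{i,ii}+\la_it_i)^2.
\end{align*}
Summing over $i$ proves \eqref{sos}.
\end{proof}

The following statement contains Theorem 4.1 of \cite{DXY}, where $v<3$ is assumed.

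\begin{thm}\label{main}
Let $u:\R^n\to\R^m$ be a smooth map whose graph $M$ is a self-shrinker. If its slope satisfies $v\le3$ everywhere, then $u$ is linear and $M$ is a linear subspace.
\end{thm}

\begin{proof}
An entire graph is properly embedded, and by Proposition \ref{key}
$$\cL(v^9)=9v^9\big(\cL\log v+9|\n\log v|^2\big)\ge0.$$
By Lemma \ref{liou}, $v$ is constant. Thus $t_i=0$, and every square in \eqref{sos} vanishes. So $h_{i,ii}=0$, and $h_{i,jj}=-\la_i\la_jh_{j,ij}$ for all $j$, including $j=i$. Summing over $j$ and using \eqref{grad},
$$\lan H,\nu_i\ran=-\la_it_i=0.$$
Hence $X^N=-2H=0$. This says that $(x,u(x))$ is tangent to $M$, that is, $u(x)=du_x(x)$ for all $x$. Therefore $u(0)=0$, and $u(\tau x)/\tau$ is independent of $\tau>0$. Letting $\tau\to0$ gives $u(x)=du_0(x)$.
\end{proof}

\begin{rem}
Concluding by homogeneity is a standard device for self-shrinkers; see \cite{CCY,LXY} for the Lagrangian case. With this ending, the endpoint $v\le3$ could also be reached from the longer estimates of \cite{JXY1,JXY2}. Those estimates give the subharmonicity of $v$ itself, which is more than is needed here.
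\end{rem}

\begin{rem}
A lower bound by $|B|^2$, as in \cite[Proposition 4.1]{DXY} but with different constants, follows by scaling. Suppose $1<v\le3$ and put $\beta=\log3/\log v\ge1$. Bernoulli's inequality gives $\prod_i(1+\beta\la_i^2)\le v^{2\beta}=9$. The proof of Proposition \ref{key} is purely algebraic, so it applies with $\sqrt\beta\la_i$ in place of $\la_i$. It yields $|B|^2+\beta(\cL\log v-|B|^2+9|\n\log v|^2)\ge0$, that is,
$$\cL\log v+9|\n\log v|^2\ge\Big(1-\frac{\log v}{\log3}\Big)|B|^2.$$
Where $v=1$ this is an equality, by \eqref{grad} and \eqref{Lv}.
\end{rem}

\end{document}
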